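\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Quasi-Einstein metrics with large Euler class]{Quasi-Einstein metrics on hypersurface families with large Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct shrinking quasi-Einstein metrics on projective bundles over products of Fano K\"ahler-Einstein manifolds. Over a fixed base, the known constructions reach only finitely many Euler classes. If at most one end is blown down we reach all but finitely many, for each $m>1$. If both ends are blown down the same argument gives Einstein metrics. In particular, $\mathbb{S}^{2}\times\mathbb{S}^{2}$ carries infinitely many non-homothetic quasi-Einstein metrics for each $m>1$. We also remove the integral hypothesis from Hall's compact existence theorem, and the bound on the Euler class from his steady one.
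\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and definitions}

The subject of this article is the equation satisfied by the base of an Einstein warped product, in which the dimension of the fibre is allowed to be a real number.

\begin{definition}
Let $m\in(1,\infty)$. A complete Riemannian metric $g$ is \emph{quasi-Einstein} with parameter $m$ if
\begin{equation}\label{qem}
Ric(g)+Hess(u)-\frac{1}{m}du\otimes du=\lambda g
\end{equation}
for a smooth function $u$ and a constant $\lambda$. It is \emph{non-trivial} if $u$ is not constant, \emph{shrinking} if $\lambda>0$ and \emph{steady} if $\lambda=0$.
\end{definition}

The basic compact examples are those of L\"u, Page and Pope \cite{LPP}, on $\mathbb{S}^{2}$-bundles over a Fano K\"ahler-Einstein manifold. Hall \cite{Hall} extended them to products of such manifolds and allowed the ends to be blown down, using an ansatz that Wang and Wang \cite{WW} had found for Einstein metrics. Huang, Murphy and Phan \cite{HMP} treated the cases with at most one blow-down. These metrics are explicit, and they all require the Euler class of the bundle to be small compared with the first Chern class of the base. Among the Hirzebruch surfaces, for example, they give a non-trivial metric only on $\mathbb{F}_{1}$. A smallness condition of this type also appears for the compact K\"ahler-Ricci solitons of Dancer and Wang \cite{DW} and in Chi's recent criteria for Einstein metrics on sphere bundles \cite{Chi}.

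In the non-compact case Hall's expanding metrics exist for every Euler class, but his steady metrics again need it to be small. For steady Ricci solitons on line bundles this restriction was removed by Stolarski \cite{St}, Appleton \cite{Ap} and Wink \cite{Wi}. Related Ricci-flat metrics on trivial bundles are constructed in \cite{BDGW}.

Our aim is to show that quasi-Einstein metrics also exist when the Euler class is large. Throughout, $(V_{i},h_{i})$, $1\leq i\leq r$, are Fano K\"ahler-Einstein manifolds of complex dimension $n_{i}$, with $c_{1}(V_{i})=p_{i}a_{i}$ for an indivisible class $a_{i}$ and $Ric(h_{i})=p_{i}h_{i}$. We write $P_{q}$ for the circle bundle over $V_{1}\times\dots\times V_{r}$ with Euler class $\sum q_{i}\pi_{i}^{\ast}a_{i}$. A factor specified to be $\CP^{n_{i}}$ has the Fubini-Study metric, $p_{i}=n_{i}+1$ and $|q_{i}|=1$. Such a factor is allowed to be a point; all other factors have positive dimension.

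The first theorem is \cite[Theorem 1.2(1)]{Hall} without its hypothesis $(n_{1}+1)|q_{i}|<p_{i}$.

\begin{theorem}\label{noncom}
Let $r\geq2$ and $V_{1}=\CP^{n_{1}}$, and let $q_{2},\dots,q_{r}$ be any integers. For every $m>1$, the $\mathbb{C}^{n_{1}+1}$-bundle over $V_{2}\times\dots\times V_{r}$ with sphere bundle $P_{q}$ admits non-trivial, complete, steady quasi-Einstein metrics.
\end{theorem}

For the compact case let $r\geq3$, $V_{1}=\CP^{n_{1}}$ and $V_{r}=\CP^{n_{r}}$. Let $M_{q}$ be obtained from $P_{q}\times_{\mathbb{S}^{1}}\CP^{1}$ by blowing down $V_{1}$ at one end and $V_{r}$ at the other. It is a $\CP^{n_{1}+n_{r}+1}$-bundle over $V_{2}\times\dots\times V_{r-1}$. We write $q=(q_{2},\dots,q_{r-1})$ and $|q|$ for its Euclidean norm. The following is our main result.

\begin{theorem}\label{com}
Let $m>1$. There is a constant $K_{0}$, depending only on $m$ and the numbers $n_{i},p_{i}$, such that the following hold for $q\neq0$.
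\begin{enumerate}
\item If $\min(n_{1}+1,n_{r}+1)\,|q_{i}|<p_{i}$ for $2\leq i\leq r-1$, then $M_{q}$ admits a non-trivial shrinking quasi-Einstein metric with parameter $m$.
\item If $n_{1}n_{r}=0$ and $|q|\geq K_{0}$, then $M_{q}$ admits a non-trivial shrinking quasi-Einstein metric with parameter $m$.
\item If $n_{1}n_{r}>0$ and $|q|\geq K_{0}$, then $M_{q}$ admits an Einstein metric of positive scalar curvature.
\end{enumerate}
The metrics in (2) and (3) can be chosen so that $\mathrm{diam}^{2}\cdot\max|\mathrm{sec}|\geq|q|$.
\end{theorem}

Part (1) contains \cite[Theorem 1.3]{Hall} and the main theorem of \cite{HMP}. These assume the inequality with $\max$ in place of $\min$, and the former also assumes that a certain integral is negative. Our proof of (1) uses Hall's explicit solutions with a suitable choice of signs. The substantial new statements are (2) and (3). In the setting of \cite{HMP}, part (2) passes from finitely many bundles over each base to all but finitely many.

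\begin{corollary}\label{cor}
Let $M$ be $\CP^{2}\sharp\overline{\CP}^{2}$ or $\mathbb{S}^{2}\times\CP^{n}$ with $n\geq1$.
\begin{enumerate}
\item For every $m>1$, $M$ admits infinitely many pairwise non-homothetic, non-trivial quasi-Einstein metrics with parameter $m$.
\item If $\Sigma$ is a compact Einstein manifold of positive scalar curvature, then $M\times\Sigma$ admits infinitely many pairwise non-homothetic Einstein metrics.
\item If $n\geq3$, then so does $\mathbb{S}^{2}\times\CP^{n}$ itself.
\end{enumerate}
\end{corollary}

There is no upper bound on the dimension here, in contrast with B\"ohm's infinite sequences of Einstein metrics \cite{Bo}, which occur in dimensions at most nine.

The metrics in Theorem \ref{com}(2),(3) are not explicit. The circle bundle over $V_{2}\times\dots\times V_{r-1}$ carries an Einstein metric of Wang and Ziller \cite{WZ}, whose fibres have length of order $1/|q|$. We start from its product with a one-dimensional solution of round type, and close each end with a small Schwarzschild or Taub-NUT cap. Filling in a short circle with a black hole metric is the idea behind the Dehn filling of Anderson \cite{An} and Bamler \cite{Ba} in negative curvature. Taub-NUT caps are used in a collapsing construction by Foscolo \cite{Fo}, and the use of Ricci-flat solutions to resolve conical ends in cohomogeneity one goes back to B\"ohm \cite{Bo}. For recent constructions of positive Einstein metrics in dimension four, see Ozuch \cite{Oz} and Li and Sun \cite{LS}.

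\section{Proof of main theorems}
\subsection{Derivation of equations}

Let $\theta$ be the connection on $P_{q}$ with curvature $\sum q_{i}\pi_{i}^{\ast}\eta_{i}$, where $\eta_{i}$ is the K\"ahler form of $h_{i}$. On $M_{0}=(0,l)\times P_{q}$ consider
$$g=dt^{2}+f(t)^{2}\theta\otimes\theta+\sum_{i}g_{i}(t)^{2}\pi_{i}^{\ast}h_{i},\qquad v(t)=e^{-u/m}.$$
Factors that are points are omitted. We treat $v$ as one more radius, with index $\ast$, by setting $g_{\ast}=v$, $q_{\ast}=0$ and $p_{\ast}=\mu$ for a constant $\mu$. Put
$$d_{0}=1,\quad d_{i}=2n_{i},\quad d_{\ast}=m,\qquad Y_{0}=\log f,\quad Y_{j}=\log g_{j}\quad(j\neq0),$$
$$b_{j}=\frac{q_{j}^{2}f^{2}}{2g_{j}^{4}},\qquad\rho_{0}=\sum_{i}n_{i}b_{i},\qquad\rho_{j}=\frac{p_{j}}{g_{j}^{2}}-b_{j}\quad(j\neq0).$$
Finally let $D=\sum d_{j}$, $w=\exp\sum d_{j}Y_{j}$ and $\xi=\dot{w}/w$. The next lemma restates \cite[Lemmas 2.1 and 2.2]{Hall}.

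\begin{lemma}
The pair $(g,u)$ solves (\ref{qem}) if
\begin{equation}\label{E}
\ddot{Y}_{j}+\xi\dot{Y}_{j}=\rho_{j}-\lambda\quad\text{for all }j,
\end{equation}
\begin{equation}\label{C}
\mathcal{H}:=\xi^{2}-\sum d_{j}\dot{Y}_{j}^{2}-\sum d_{j}\rho_{j}+(D-1)\lambda=0.
\end{equation}
If the index $\ast$ is omitted, the same equations say that $Ric(g)=\lambda g$.
\end{lemma}

Given (\ref{E}), the constraint (\ref{C}) is equivalent to
\begin{equation}\label{ric}
\dot{\xi}+\sum d_{j}\dot{Y}_{j}^{2}=-\lambda.
\end{equation}
The identity $\partial_{Y_{k}}\sum d_{j}\rho_{j}=-2d_{k}\rho_{k}$ shows that $\dot{\mathcal{H}}=-2\xi\mathcal{H}$ along any solution of (\ref{E}), so $w^{2}\mathcal{H}$ is constant. The equations are preserved if $t$ and all the radii are multiplied by a constant $K$, and $\lambda$ is divided by $K^{2}$.

We shall need the explicit solutions of \cite{WW} and \cite[Section 2.1]{Hall}. A prime denotes $d/d\sigma$, where $d\sigma=f\,dt$.

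\begin{lemma}\label{explicit}
Suppose that $\mu A_{i}-\lambda q_{i}^{2}/(4A_{i})=p_{i}$ for each $i$. Put
$$\beta_{i}=A_{i}\sigma^{2}-\frac{q_{i}^{2}}{4A_{i}},\qquad W=\sigma^{m}\prod_{i}\beta_{i}^{n_{i}},\qquad\alpha=\frac{\sigma}{W}\int_{\sigma_{0}}^{\sigma}W(s)\,\frac{\mu-\lambda s^{2}}{s^{2}}\,ds.$$
Then $f^{2}=\alpha$, $g_{i}^{2}=\beta_{i}$, $v=\sigma$ solves (\ref{E}) and (\ref{C}) wherever these functions are positive. The same holds with $m=0$ and the index $\ast$ omitted.
\end{lemma}

\begin{proof}
The left side of (\ref{E}) is $W^{-1}(\alpha WY_{j}')'$. By definition $(\alpha W/\sigma)'=W(\mu/\sigma^{2}-\lambda)$, which is the equation for $v$. Since $\sigma Y_{i}'=A_{i}\sigma^{2}/\beta_{i}$ has derivative $-q_{i}^{2}\sigma/(2\beta_{i}^{2})$, the equation for $g_{i}$ reduces to the condition on $A_{i}$. Differentiating the first order equation for $\alpha$ gives the equation for $f$. That equation is equivalent to (\ref{ric}), because $v''=0$ and $2\beta_{i}\beta_{i}''-(\beta_{i}')^{2}+q_{i}^{2}=0$.
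\end{proof}

\subsection{Compactifying $M_{0}$}

The metric and potential extend smoothly over $V_{2}\times\dots\times V_{r}$ at $t=0$ under the following condition (see \cite[Section 4]{DW}).
\begin{enumerate}
\item[(S)] The functions $f/t$ and, if $n_{1}>0$, $\sqrt{2}g_{1}/t$ are analytic in $t^{2}$ and equal to $1$ at $t=0$. The other radii are analytic in $t^{2}$ and positive at $t=0$.
\end{enumerate}
For the solutions of Lemma \ref{explicit}, (S) holds if at $\sigma=\sigma_{0}$ we have $\alpha=0$, $\alpha'=2$, $\beta_{1}=0$, $\beta_{1}'=1$, and the other radii are positive. The conditions at the other end are symmetric, with $V_{r}$ in place of $V_{1}$.

We also need a singular kind of end. For an index $\iota\neq0$ with $p_{\iota}>0$ define the normalised radius
$$G=g_{\iota}\sqrt{(d_{\iota}-1)/p_{\iota}},\qquad\text{so that}\qquad\rho_{\iota}=\frac{d_{\iota}-1}{G^{2}}-b_{\iota}.$$
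If $q_{\iota}=0$, we call a solution \emph{conical} if $G/t$ and all the other radii, including $f$, are analytic in $t^{2}$ and positive at $t=0$, and $G/t\to1$.

The next lemma is of the type proved by Eschenburg and Wang \cite{EW}. We give a proof because our dimensions need not be integers. The constant $\lambda$, and the coefficients $p_{j},q_{j}^{2}$ of the radii that do not vanish at $t=0$, are treated as real parameters.

\begin{lemma}\label{local}
Prescribe the values at $t=0$ of the non-vanishing radii. In case (S) with $n_{1}>0$, prescribe also the coefficient $\gamma$ of $t^{2}$ in $\log(f/g_{1})$. Then near $t=0$ there is a unique solution of (\ref{E}) satisfying (S), respectively a unique conical solution. It depends analytically on the data and parameters, and it satisfies (\ref{C}).
\end{lemma}

\begin{proof}
Let $\mathbf{1}$ be the vector with entry $1$ at the vanishing radii and $0$ elsewhere, and let $N=\sum d_{j}\mathbf{1}_{j}$. Thus $N=2n_{1}+1$ or $N=d_{\iota}$. Write $Y=\mathbf{1}\log t+\text{const}+U$ with $U(0)=0$, and put $\vartheta=t\,d/dt$. Multiplying (\ref{E}) by $t^{2}$ gives
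$$\mathcal{L}(\vartheta)U=t^{2}\zeta+Q(t^{2},U,\vartheta U),\qquad\mathcal{L}(k)U=k(k+N-1)U+k\Big(\sum d_{j}U_{j}\Big)\mathbf{1}+\mathcal{M}U.$$
Here $Q$ is analytic and vanishes to second order at the origin, and $\zeta$ is a constant vector whose entries at the vanishing radii all equal $-\lambda$. The matrix $\mathcal{M}$ involves only the vanishing radii. If there is just one, $\mathcal{M}$ is multiplication by $2(N-1)$. In case (S) with $n=n_{1}>0$,
$$\mathcal{M}(U_{0},U_{1})=\big(-4nU_{0}+8nU_{1},\ 4U_{0}+(4n-4)U_{1}\big).$$
This has eigenvalue $2(N-1)$ on $\mathbf{1}$ and eigenvalue $-2(N+1)$ on $\mathbf{e}=(2n,-1)$.

The span of $\mathbf{1}$ and the non-vanishing coordinate directions contains $\zeta$ and is preserved by $\mathcal{L}(k)$. On it $\mathcal{L}(k)$ is triangular, with eigenvalues $(k+1)(k+2N-2)$ and $k(k+N-1)$. When $\mathbf{e}$ is present, $\mathcal{L}(k)\mathbf{e}=(k-2)(k+N+1)\mathbf{e}$. Hence $\mathcal{L}(2)\Omega_{0}=\zeta$ has a unique solution, once $\gamma$ is used to fix its $\mathbf{e}$-component. Moreover $\mathcal{L}(k)$ is invertible for $k\geq4$, with $\|\mathcal{L}(k)^{-1}\|=O(k^{-2})$.

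For $U=t^{2}\Omega$ the equation becomes
$$\Omega=\Omega_{0}+\mathcal{L}(\vartheta+2)^{-1}\big(t^{2}\tilde{Q}(t^{2},\Omega,\vartheta\Omega)\big)$$
with $\tilde{Q}$ analytic. For small $\delta$ the right side is a contraction on a ball about $\Omega_{0}$ in the space of series $\sum\Omega_{k}t^{2k}$ with norm $\sum(1+k)|\Omega_{k}|\delta^{2k}$. It is analytic in the data, which proves existence, uniqueness and analytic dependence.

The $t^{-2}$ terms of $\mathcal{H}$ sum to $N^{2}-N-N(N-1)=0$, so $\mathcal{H}$ is bounded near $t=0$. Since $w\to0$ and $w^{2}\mathcal{H}$ is constant, $\mathcal{H}=0$.
\end{proof}

Except in Section \ref{small}, we now take $\mu=m-1$. The \emph{cap index} of the end $t=0$ is $\iota=1$ if $n_{1}>0$ and $\iota=\ast$ if $n_{1}=0$. In both cases $d_{\iota}>1$. Let $G$ be the corresponding normalised radius.

\begin{lemma}\label{cap}
For each $L>0$, the equations with $\lambda=0$ and only the indices $0$ and $\iota$ have a solution on $(0,\infty)$ that satisfies (S) and
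$$f\to L,\qquad\dot{G}\to1,\qquad G\dot{f}\to0\qquad\text{as }t\to\infty.$$
These solutions, which we call \emph{caps}, are rescalings of each other.
\end{lemma}

\begin{proof}
By scaling it is enough to find one solution with $f$ tending to a positive limit. We use Lemma \ref{explicit}, noting that $\dot{f}=\alpha'/2$.

If $n_{1}=0$, take $\sigma_{0}=(m-1)/2$. Then $G=\sigma$ and $\alpha=1-(\sigma_{0}/\sigma)^{m-1}$, and the claims are immediate. This is the Schwarzschild solution.

If $n=n_{1}>0$, apply Lemma \ref{explicit} with $m=0$, $A_{1}=1/2$, $\sigma_{0}=1$ and its constant $\mu$ equal to $2(n+1)$. Then $\beta_{1}=(\sigma^{2}-1)/2$ and $\alpha'(1)=2$. As $\sigma\to\infty$ we have $\alpha\to2(n+1)/(2n-1)$, and so
$$\sigma\alpha'=2(n+1)+\alpha\Big(1-\frac{n\sigma^{2}}{\beta_{1}}\Big)\to0,\qquad\dot{g}_{1}^{2}=\frac{\alpha\sigma^{2}}{4\beta_{1}}\to\frac{n+1}{2n-1}.$$
This is the Taub-NUT solution of \cite{BB}.
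\end{proof}

Return to the full system. Given $L$ and the values $g_{j}(0)$ for $j\neq0,\iota$, the \emph{$L$-solution} is the solution satisfying (S) that has the same $v(0)$ (if $n_{1}=0$) or the same $\gamma$ (if $n_{1}>0$) as the cap with limit $L$. In terms of the ratios $g_{j}/g_{j}(0)$, the system differs from the cap system only through the numbers
\begin{equation}\label{coef}
\lambda,\qquad p_{j}/g_{j}(0)^{2},\qquad q_{j}^{2}/g_{j}(0)^{4}\qquad(j\neq0,\iota).
\end{equation}
Lemma \ref{local} and continuous dependence for regular ODEs therefore give the following.

\begin{lemma}\label{close}
Fix $T>0$. As the numbers (\ref{coef}) tend to zero, $(f,G)$ converges to the cap and $g_{j}/g_{j}(0)\to1$ for $j\neq0,\iota$. The convergence is in $C^{2}[0,T]$, uniformly for $L$ in a compact subset of $(0,\infty)$.
\end{lemma}

\subsection{Steady quasi-Einstein metrics}

We prove Theorem \ref{noncom}. Let $\lambda=0$ and consider the $1$-solution with $g_{j}(0)\geq R$ for all $j\neq0,\iota$. We first choose $T$ large and then $R$ large. The positive constants $c,C$ do not depend on $T$ or $R$.

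Equation (\ref{E}) reads $(w\dot{Y}_{j})\dot{}=w\rho_{j}$. Hence $\dot{f}\geq0$ as long as the solution exists. For $j\neq0,\iota$ and large $R$ we have $\rho_{j}>0$ on $(0,T]$, and so $\dot{g}_{j}\geq0$ there. Given $\delta>0$, Lemmas \ref{cap} and \ref{close} allow us to arrange that at $t=T$
$$f\leq\tfrac{3}{2},\qquad T\dot{f}\leq\delta,\qquad g_{\iota}\leq CT,\qquad\dot{g}_{\iota}\leq C,\qquad g_{j}\geq cT,\quad\dot{g}_{j}\geq0\quad(j\neq0).$$
Let $[T,T')$ be the maximal interval on which the solution exists and
\begin{equation}\label{boot}
f<2,\qquad b_{j}<\frac{p_{j}}{2g_{j}^{2}}\quad(j\neq0).
\end{equation}
It is non-empty for large $T$, and all the radii are non-decreasing on it.

By (\ref{ric}), $\dot{\xi}\leq-\xi^{2}/D$. Thus $\xi\leq D/t$, and $w(s)\geq w(t)(s/t)^{D}$ for $s\leq t$. For $2T\leq t<T'$ and $j\neq0$ it follows that
$$w\dot{Y}_{j}(t)\geq\frac{p_{j}}{2g_{j}(t)^{2}}\int_{t/2}^{t}w\geq\frac{c\,t\,w(t)}{g_{j}(t)^{2}},$$
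that is, $g_{j}\dot{g}_{j}\geq ct$. Together with $g_{j}(T)\geq cT$ this gives $g_{j}\geq ct$ on $[T,T')$.

For an upper bound put $d=d_{\iota}$ and $\omega=w/g_{\iota}$. The function $w/g_{\iota}^{d}$ is non-decreasing, so $\dot{\omega}/\omega\geq(d-1)\dot{g}_{\iota}/g_{\iota}$. Since $(\omega\dot{g}_{\iota})\dot{}\leq p_{\iota}\omega/g_{\iota}$, we obtain
$$\frac{d}{dt}(\omega\dot{g}_{\iota})^{2}\leq\frac{p_{\iota}}{d-1}\frac{d}{dt}\omega^{2}.$$
Hence $\dot{g}_{\iota}^{2}\leq\dot{g}_{\iota}(T)^{2}+p_{\iota}/(d-1)$, and $g_{\iota}\leq Ct$.

Now let $w_{0}=w/f$. For $T\leq s\leq t<T'$ we have $w_{0}(s)/w_{0}(t)\leq(g_{\iota}(s)/g_{\iota}(t))^{d}\leq C(s/t)^{d}$. Also $(w_{0}\dot{f})\dot{}=w_{0}f\rho_{0}$ and $f\rho_{0}\leq Ct^{-4}$. Therefore
$$\dot{f}(t)\leq C\dot{f}(T)\Big(\frac{T}{t}\Big)^{d}+C\int_{T}^{t}\Big(\frac{s}{t}\Big)^{d}\frac{ds}{s^{4}}.$$
As $d>1$, integration gives $f\leq\frac{3}{2}+C(\delta+T^{-2})$ on $[T,T')$. We also have $b_{j}g_{j}^{2}\leq CT^{-2}$. For small $\delta$ and large $T$, the inequalities (\ref{boot}) thus hold with a fixed margin. The solution cannot blow up in finite time, because $0\leq d_{j}\dot{Y}_{j}\leq\xi\leq D/t$. So $T'=\infty$ and the metric is complete. It is non-trivial because $v\geq ct$. \qed

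\subsection{Shrinking quasi-Einstein metrics: small Euler class}\label{small}

We prove Theorem \ref{com}(1). A factor with $q_{i}=0$ splits off from $M_{q}$ and can be given an Einstein metric with constant $\lambda$, so we assume that every $q_{i}\neq0$. Put $\ell_{i}=p_{i}/|q_{i}|$, so that $\ell_{1}=n_{1}+1$ and $\ell_{r}=n_{r}+1$. After exchanging the ends we may assume $\ell_{r}\leq\ell_{1}$. The hypothesis is then $\ell_{i}>\ell_{r}$ for $2\leq i\leq r-1$.

For $k>0$ define $\tau_{i}$ by $\sinh\tau_{i}=k\ell_{i}$. Apply Lemma \ref{explicit} with
$$\lambda=\mu=1/k,\qquad A_{1}=\tfrac{1}{2}e^{\tau_{1}},\qquad A_{i}=-\tfrac{1}{2}|q_{i}|e^{-\tau_{i}}\quad(i\geq2),\qquad\sigma_{0}=e^{-\tau_{1}}.$$
Writing $\sigma=e^{x}$ with $x\in[-\tau_{1},\tau_{r}]$, we find
$$\beta_{1}=e^{x}\sinh(\tau_{1}+x),\qquad\beta_{i}=|q_{i}|e^{x}\sinh(\tau_{i}-x),\qquad\alpha=-\frac{2\sigma}{kW}\int_{-\tau_{1}}^{x}W\sinh x\,dx.$$
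For $2\leq i\leq r-1$, $\beta_{i}$ is positive on the closed interval. At the left end $\beta_{1}=0$, $\beta_{1}'=1$ and $\alpha'=2\sinh\tau_{1}/(k\ell_{1})=2$. Suppose that
$$I(k):=\int_{-\tau_{1}}^{\tau_{r}}W\sinh x\,dx=0.$$
Then $\alpha>0$ in the interior, as the integrand changes sign once. At the right end $\alpha=\beta_{r}=0$, $\beta_{r}'=-1$ and $\alpha'=-2$. We obtain a smooth solution on $M_{q}$, which is non-trivial since $v=\sigma$.

It remains to find a zero of $I$. As $k\to0$, the substitution $x=kz$ shows that $k^{-2-\sum n_{i}}I(k)$ tends to a positive multiple of
$$\int_{-\ell_{1}}^{\ell_{r}}z(\ell_{1}+z)^{n_{1}}(\ell_{r}-z)^{n_{r}}\Pi(z)\,dz,\qquad\Pi(z)=\prod_{i=2}^{r-1}(\ell_{i}-z)^{n_{i}}.$$
The factor multiplying $\Pi$ is a constant times the derivative of $(\ell_{1}+z)^{\ell_{1}}(\ell_{r}-z)^{\ell_{r}}$, so its integral vanishes. We may therefore replace $\Pi(z)$ by $\Pi(z)-\Pi(0)$. Since $\Pi$ is strictly decreasing, the limit is negative.

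For large $k$, note that $W$ is a positive constant times
$$\tilde{W}=e^{mx}(e^{2x}-e^{-2\tau_{1}})^{n_{1}}\prod_{i\geq2}\big(1-e^{2(x-\tau_{i})}\big)^{n_{i}}.$$
For $x\leq0$ we have $\tilde{W}\leq1$, so this range contributes at least $-Ck$ to $\int\tilde{W}\sinh x\,dx$. The range $[\tau_{r}-2,\tau_{r}-1]$ contributes at least $ck^{m+1}$. Hence $I(k)>0$ for large $k$, and $I$ has a zero. \qed

\subsection{Shrinking quasi-Einstein metrics: large Euler class}

We prove parts (2) and (3) of Theorem \ref{com} together. By compactness of the unit sphere, it suffices to take a sequence with
$$K=|q|\to\infty,\qquad q/K\to\hat{q},$$
and to construct the metrics for all sufficiently late terms.

Let $\iota_{-}\in\{1,\ast\}$ and $\iota_{+}\in\{r,\ast\}$ be the cap indices of the two ends. Denote their normalised radii by $G_{\pm}$ and their dimensions by $d_{\pm}$. In part (3) we omit the index $\ast$. If $n_{1}=n_{r}=0$ then $\iota_{-}=\iota_{+}=\ast$. We call this the \emph{symmetric case}, and in it we discard $G_{+}$ and set $d_{+}=0$. In every case we take
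$$\lambda=d_{-}+d_{+},$$
and the remaining indices form the set $\mathcal{P}=\{0,2,\dots,r-1\}$.

Put $F=Kf$, and from now on let $Y_{0}=\log F$. Then $b_{i}=(q_{i}/K)^{2}F^{2}/(2g_{i}^{4})$. As $K\to\infty$ the equations converge to a \emph{limit system}, in which $b_{1}=b_{r}=0$ and $q_{i}/K$ is replaced by $\hat{q}_{i}$ for $2\leq i\leq r-1$.

\subsubsection*{Step 1: a solution of the limit system}
We first find constants $\bar{Y}_{j}$, $j\in\mathcal{P}$, with $\rho_{j}=\lambda$. This is the Einstein metric of \cite{WZ}. The equations are
$$g_{i}^{2}=\frac{p_{i}}{\lambda+b_{i}},\qquad\frac{b_{i}}{(\lambda+b_{i})^{2}}=\frac{\hat{q}_{i}^{2}F^{2}}{2p_{i}^{2}},\qquad\sum n_{i}b_{i}=\lambda.$$
The function $b/(\lambda+b)^{2}$ is increasing on $[0,\lambda]$. So the middle equation defines $b_{i}(F)\in[0,\lambda]$, continuously from $F=0$ until one of the $b_{i}$ reaches $\lambda$. The last equation holds at some point of this range. Now
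\begin{equation}\label{back}
G_{-}=\sin t,\qquad G_{+}=\cos t,\qquad Y_{j}=\bar{Y}_{j}\quad(j\in\mathcal{P})
\end{equation}
solves the limit system. It is conical at $t=0$ and, outside the symmetric case, at $t=\pi/2$.

At $\bar{Y}$ the derivative of $(\rho_{j})_{j\in\mathcal{P}}$ is $B-2\lambda$, where
$$(B\phi)_{0}=4\sum n_{i}b_{i}(\phi_{0}-\phi_{i}),\qquad(B\phi)_{i}=2b_{i}(\phi_{i}-\phi_{0}).$$

\begin{lemma}\label{spec}
The matrix $B-2\lambda$ is diagonalisable, with eigenvalues in $[-2\lambda,\infty)\setminus\{0\}$.
\end{lemma}

\begin{proof}
For the inner product $\sum d_{j}\phi_{j}\psi_{j}$, the matrix $B$ is self-adjoint with quadratic form $4\sum n_{i}b_{i}(\phi_{0}-\phi_{i})^{2}\geq0$. If $B\phi=2\lambda\phi$, then
$$(\lambda-b_{i})\phi_{i}=-b_{i}\phi_{0},\qquad\lambda\phi_{0}=2\sum n_{i}b_{i}\phi_{i}.$$
If every $b_{i}<\lambda$, this gives $\phi_{0}\big(\lambda+2\sum n_{i}b_{i}^{2}/(\lambda-b_{i})\big)=0$, and so $\phi=0$. Otherwise one $b_{i}$ equals $\lambda$ and the others vanish. The first set of equations then gives $\phi_{j}=0$ for $j\neq i$, and the last equation gives $\phi_{i}=0$.
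\end{proof}

\subsubsection*{Step 2: replacing a conical end by a cap}
We work at the left end and drop the subscript $-$; the right end is treated identically. Let $y=(y_{j})_{j\neq\iota}$ range over a compact set. Let $\Gamma^{y}$ be the conical solution of the limit system with $Y_{j}(0)=y_{j}$.

We define a solution $\Gamma^{y}_{K}$ of the actual system that satisfies (S). Take the $L$-solution with $L=e^{y_{0}}$, with $g_{j}(0)=Ke^{y_{j}}$ for $j\neq0,\iota$, and with constant $\lambda/K^{2}$. Then divide $t$ and all the radii by $K$. The result depends continuously on $y$. The numbers (\ref{coef}) for this $L$-solution are $O(K^{-2})$, because $|q_{j}|\leq K$, so Lemma \ref{close} applies to it.

\begin{proposition}\label{neck}
Let $G_{0}>0$ be sufficiently small. For large $K$ the solution $\Gamma^{y}_{K}$ crosses $G=G_{0}$ transversally. The values of the $Y_{j}$ and $\dot{Y}_{j}$ there converge, as $K\to\infty$, to those of $\Gamma^{y}$ at $G=G_{0}$, uniformly in $y$.
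\end{proposition}

\begin{proof}
Write $Y=(Y_{j})_{j\neq\iota}$, $\nu=\dot{G}$, $X=G\dot{Y}$ and $S=\sum_{j\neq\iota}d_{j}X_{j}$. While $\nu>0$ we use $\log G$ as the independent variable. With $\partial=G\,d/dG$, equation (\ref{E}) becomes
\begin{align*}
\nu\,\partial\nu&=(d-1)(1-\nu^{2})-S\nu-G^{2}(\lambda+b_{\iota}),\\
\nu\,\partial X_{j}&=-\big((d-1)\nu+S\big)X_{j}+G^{2}(\rho_{j}-\lambda),\\
\nu\,\partial Y&=X.
\end{align*}
Put $Z=(\nu-1,X)$ and consider the region $|Z|\leq\eta$, $|Y-y|\leq1$, for a small $\eta$. There $G^{2}b_{\iota}=O((KG)^{-2})$, so the first two equations have the form
$$\partial Z=\mathcal{N}(Z)+G^{2}\mathcal{R}(Y,Z)+\mathcal{E},\qquad|\mathcal{E}|\leq C\big((KG)^{-2}+\epsilon_{K}G^{2}\big).$$
Here $\mathcal{N}$ and $\mathcal{R}$ are smooth and independent of $K$, and $\epsilon_{K}\to0$. For the limit system $\mathcal{E}=0$.

We have $\mathcal{N}(0)=0$, and $d\mathcal{N}(0)$ is triangular with eigenvalues $-2(d-1)$ and $-(d-1)$. These are negative, so we can choose the inner product and $\eta$ such that
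$$\langle\mathcal{N}(Z)-\mathcal{N}(\tilde{Z}),Z-\tilde{Z}\rangle\leq-c|Z-\tilde{Z}|^{2}\qquad\text{for }|Z|,|\tilde{Z}|\leq\eta.$$
Along $\Gamma^{y}$ both $Z$ and $Y-y$ are $O(G^{2})$. Choose $G_{0}\leq1$ so that $\Gamma^{y}$ satisfies $|Z|\leq\eta/2$ and $|Y-y|\leq1/2$ for $G\leq G_{0}$.

Let $\Delta_{Z}$ and $\Delta_{Y}$ be the norms of the differences in $Z$ and $Y$ between $\Gamma^{y}_{K}$ and $\Gamma^{y}$ at equal values of $G$. While $\Gamma^{y}_{K}$ is in the region, we have almost everywhere
$$\partial\Delta_{Z}\leq-c\Delta_{Z}+C_{1}G^{2}(\Delta_{Z}+\Delta_{Y})+|\mathcal{E}|,\qquad\partial\Delta_{Y}\leq C_{1}\Delta_{Z}.$$
Thus $\Psi=\Delta_{Y}+(C_{1}/c)\Delta_{Z}$ satisfies $\partial\Psi\leq C(G^{2}\Psi+|\mathcal{E}|)$. Since $G^{2}$ is integrable with respect to $dG/G$, Gronwall's inequality gives
\begin{equation}\label{gron}
\Psi(G)\leq C\big(\Psi(G_{1})+(KG_{1})^{-2}+\epsilon_{K}\big)\qquad\text{for }G_{1}\leq G\leq G_{0},
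\end{equation}
with $C$ independent of $G_{1}$, $K$ and $y$.

Take $G_{1}$ to be the value of $G$ on $\Gamma^{y}_{K}$ at $t=T/K$. Fix $T$ and let $K\to\infty$. Then $G_{1}\to0$. By Lemma \ref{close} and the scale invariance of $Z$, the values of $KG_{1}$, $Z$ and $Y-y$ at $t=T/K$ converge to the corresponding values for the cap at time $T$. By Lemma \ref{cap}, these limits tend to $\infty$, $0$ and $0$ as $T\to\infty$. Both limits are uniform in $y$.

The right side of (\ref{gron}) is therefore arbitrarily small if first $T$ and then $K$ are large. In particular $\Gamma^{y}_{K}$ stays in the region up to $G=G_{0}$, and $\Psi(G_{0})\to0$.
\end{proof}

Away from the ends the equations are regular and converge to the limit system. So for $y$ near the initial data of (\ref{back}), the convergence in Proposition \ref{neck} continues along any compact part of that solution.

\subsubsection*{Step 3: matching}
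In the symmetric case, let $\Phi_{K}(y)$ be the value of $(\dot{Y}_{j})_{j\in\mathcal{P}}$ on $\Gamma^{y}_{K}$ at the zero of $\dot{G}_{-}$ that corresponds to $t=\pi/2$ in (\ref{back}). This zero is transversal, as $\ddot{G}_{-}$ is close to $-1$. If $\Phi_{K}(y)=0$, all first derivatives vanish there. The solution is then even about that time, and it closes smoothly at the other end.

In the other cases, take a solution with data $y^{-}$ from the left end. Take a second one with data $y^{+}$ from the right end, with time reversed, and continue it to the section $G_{-}=G_{0}$. Let $\Phi_{K}(y^{-},y^{+})$ be the difference of their values of $(Y_{j},\dot{Y}_{j})_{j\neq\iota_{-}}$ on this section. The domain and target have the same dimension. On (\ref{back}),
$$\frac{\partial\mathcal{H}}{\partial\dot{Y}_{\iota_{-}}}=2d_{-}\big((d_{-}-1)\cot t-d_{+}\tan t\big),$$
which is positive on the section if $G_{0}$ is small. Both solutions satisfy $\mathcal{H}=0$. Hence at a zero of $\Phi_{K}$ their values of $\dot{Y}_{\iota_{-}}$ agree too, and they join to a single solution.

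In either case a zero of $\Phi_{K}$ gives a smooth solution on $M_{q}$. Define $\Phi$ in the same way from the conical solutions of the limit system. It is smooth, and it vanishes at the data $\bar{y}$ of (\ref{back}). By Step 2, the maps $\Phi_{K}$ are continuous and converge uniformly to $\Phi$ on a small closed ball about $\bar{y}$.

\begin{proposition}\label{nondeg}
The derivative $d\Phi(\bar{y})$ is invertible.
\end{proposition}

\begin{proof}
Take a vector in the kernel. Outside the symmetric case it gives two solutions of the linearised limit system, one regular at $t=0$ and one regular at $t=\pi/2$. By the kernel condition and the linearised constraint, they differ by a constant multiple of the time derivative of (\ref{back}). That derivative has no $\mathcal{P}$-components. In the symmetric case we get one solution, regular at $t=0$, whose $\mathcal{P}$-components have zero derivative at $t=\pi/2$.

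In both cases the $\mathcal{P}$-components form a smooth function $\phi$ on $[0,\pi/2]$, even about each endpoint, with
$$\ddot{\phi}+(d_{-}\cot t-d_{+}\tan t)\dot{\phi}=(B-2\lambda)\phi.$$
The scalar operator on the left is symmetric on such functions for the weight $\sin^{d_{-}}t\,\cos^{d_{+}}t$. It sends $\sin^{2k}t$ to $-2k(2k+\lambda)\sin^{2k}t$ plus a multiple of $\sin^{2k-2}t$. Polynomials in $\sin^{2}t$ are dense, so its eigenvalues are exactly $-2k(2k+\lambda)$, $k=0,1,2,\dots$. Each is either zero or less than $-2\lambda$. Lemma \ref{spec} gives $\phi=0$, which settles the symmetric case.

Otherwise we are left with variations of $G_{\pm}$. Because $\phi=0$, they solve the linearisation of the system with only the indices $\iota_{\pm}$. Put
$$\kappa_{\pm}=\frac{1-\dot{G}_{\pm}^{2}}{G_{\pm}^{2}},\qquad\kappa_{0}=-\frac{\dot{G}_{-}\dot{G}_{+}}{G_{-}G_{+}}.$$
For that system, (\ref{E}) and (\ref{C}) imply
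$$\dot{\kappa}_{\pm}=2\frac{\dot{G}_{\pm}}{G_{\pm}}\big(\lambda-d_{\pm}\kappa_{\pm}-d_{\mp}\kappa_{0}\big),$$
$$d_{-}(d_{-}-1)\kappa_{-}+d_{+}(d_{+}-1)\kappa_{+}+2d_{-}d_{+}\kappa_{0}=\lambda(\lambda-1).$$
On (\ref{back}) all three functions equal $1$, so their variations are unaffected by a time shift. The variations $\omega_{\pm}$ of $\kappa_{\pm}$ are therefore the same for the two linearised solutions, and are bounded on $[0,\pi/2]$. Eliminating the variation of $\kappa_{0}$ gives
\begin{align*}
\dot{\omega}_{-}&=\cot t\,\Big(-(d_{-}+1)\omega_{-}+\frac{d_{+}(d_{+}-1)}{d_{-}}\,\omega_{+}\Big),\\
\dot{\omega}_{+}&=-\tan t\,\Big(-(d_{+}+1)\omega_{+}+\frac{d_{-}(d_{-}-1)}{d_{+}}\,\omega_{-}\Big).
\end{align*}
Integrate the first equation from $0$ with the factor $\sin^{d_{-}+1}t$, and the second from $\pi/2$ with the factor $\cos^{d_{+}+1}t$. This yields
$$\sup|\omega_{\pm}|\leq\frac{d_{\mp}(d_{\mp}-1)}{d_{\pm}(d_{\pm}+1)}\sup|\omega_{\mp}|.$$
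The product of the two constants is
$$\frac{(d_{-}-1)(d_{+}-1)}{(d_{-}+1)(d_{+}+1)}<1,$$
so $\omega_{\pm}=0$. Finally $\kappa_{+}=G_{+}^{-2}$ at the left end and $\kappa_{-}=G_{-}^{-2}$ at the right end. Hence the variations of the two remaining initial values vanish as well.
\end{proof}

By Proposition \ref{nondeg}, $\Phi$ has degree $\pm1$ on every small ball about $\bar{y}$. So $\Phi_{K}$ has a zero in such a ball for all large $K$, and we obtain a smooth solution on $M_{q}$ with $\lambda>0$. In part (3) it is an Einstein metric. In part (2), $v$ is one of $G_{\pm}$, which is close to $\sin t$ or $\cos t$ away from the ends, so the solution is non-trivial.

The diameter is at least the length of the $t$-interval, which is bounded below. The plane spanned by $\partial_{t}$ and the circle direction has sectional curvature $-\ddot{f}/f$. On a cap this is not identically zero, because $\dot{f}(0)=1$ and $f$ is bounded. Lemma \ref{close} then gives $\max|\mathrm{sec}|\geq cK^{2}$. Hence $\mathrm{diam}^{2}\cdot\max|\mathrm{sec}|\geq K$ for large $K$, and Theorem \ref{com} is proved. \qed

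\section{Examples and future work}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $r=3$, $V_{2}=\CP^{1}$ and $n=n_{1}+n_{3}+1$. Then $M_{q}$ is diffeomorphic to $\mathbb{P}(\mathcal{O}^{\oplus(n_{1}+1)}\oplus\mathcal{O}(q)^{\oplus(n_{3}+1)})$. Complex vector bundles over $\mathbb{S}^{2}$ are classified by rank and degree. So $M_{q}$ is diffeomorphic to $\mathbb{S}^{2}\times\CP^{n}$ when $n+1$ divides $q$, and to $\CP^{2}\sharp\overline{\CP}^{2}$ when $n=1$ and $q$ is odd.

For (1), apply Theorem \ref{com}(2) with $n_{3}=0$. For (3), apply Theorem \ref{com}(3) with $n_{3}=1$. In both cases the scale-invariant quantity $\mathrm{diam}^{2}\cdot\max|\mathrm{sec}|$ is unbounded as $q\to\infty$, so there are infinitely many homothety classes.

For (2), let $m=\dim\Sigma$, which is at least $2$, and scale the metric $h$ of $\Sigma$ so that $Ric(h)=(m-1)h$. Since $\mu=m-1$, the metrics $g+v^{2}h$ are Einstein \cite{KK}. They contain $(M,g)$ as a totally geodesic submanifold and have diameter at least that of $g$, so the same quantity is unbounded.
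\end{proof}

The example in \cite[Section 3.1]{Hall} is a $\CP^{1}$-bundle over $\CP^{2}\times\CP^{2}$, where the explicit construction needs $|q_{2}|,|q_{3}|<3$. For each $m>1$, Theorem \ref{com}(2) applies to all but finitely many pairs $(q_{2},q_{3})$. Likewise it applies to all but finitely many Hirzebruch surfaces $\mathbb{F}_{q}$, although these are not Fano for $q\geq2$.

\subsection{Remarks on the geometry of the quasi-Einstein metrics}

In the steady examples $f$ increases to a finite limit. The upper bound proved for $g_{\iota}$ applies equally to the other $g_{j}$, with constants depending on the solution, so $v$ and all the $g_{i}$ grow linearly in $t$.

In the compact examples with large $|q|$, the circle fibres have length of order $1/|q|$ away from the ends. There the metrics collapse with bounded curvature. At the two ends the curvature is of order $|q|^{2}$. The hypothesis $m>1$ is used at a Schwarzschild end, where it makes the circle of the cap approach a finite length and makes the eigenvalues of $d\mathcal{N}(0)$ negative.

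\subsection{Future families}

Our results leave three questions open. First, $K_{0}$ is obtained by compactness and is not explicit, and we do not know what happens for the finitely many Euler classes between the small and the large range. Second, when both ends are blown down and $|q|$ is large, our metrics are Einstein. We have not found non-trivial quasi-Einstein metrics in that case. Third, we have no control of $K_{0}$ as $m\to\infty$, so the construction does not produce Ricci solitons. It would be interesting to follow the solutions on a fixed Hirzebruch surface as $m$ increases.

\end{document}
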